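\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\mathfrak e}
\newcommand{\dd}{\,\mathrm d}

\title{$2$ powers of $2$ and a small remainder\\ in the Linnik--Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two powers of $2$ is the natural limit of the circle method in Linnik's
approximation to Goldbach's conjecture. We reach this limit up to a very small
remainder: every large integer $N$ lies within $(\log\log N)^{O(1)}$ of a sum of two
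primes and $2$ powers of $2$. The proof uses the recently established
Riemann hypothesis for Dirichlet $L$-functions.
\end{abstract}

\section{Introduction}

The Linnik--Goldbach problem is to find the least $K$ for which all large even
integers can be written as
\begin{equation}\label{eq:linnik}
 N=p_1+p_2+2^{a_1}+\cdots+2^{a_k},\qquad k\le K,
\end{equation}
with $p_1,p_2$ prime. Table~\ref{tab:history} lists some of the known bounds.
The generalised Riemann hypothesis (GRH) for Dirichlet $L$-functions was proved by
Alp\"oge and Claude in November 2026, with a formal verification; see
\cite{Banks,BLiu}. The last column of the table is therefore now unconditional too.
The report~\cite{OG} records $K=4$ as the best published bound, and obtains $K=3$
from the Elliott--Halberstam conjecture.

\begin{table}[htbp]
\centering\small
\caption{Some admissible values of $K$ in \eqref{eq:linnik}.}
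\label{tab:history}
\begin{tabular}{llrr}
\toprule
Year & Work & Without GRH & With GRH\\
\midrule
1951--53 & Linnik~\cite{Linnik} & finite & finite\\
2002 & Heath-Brown--Puchta~\cite{HP} & 13 & 7\\
2003, 2020 & Pintz--Ruzsa~\cite{PR} & 8 & 7\\
2026 & Johnston--Trudgian~\cite{JT} (see \cite{LL}) & 7 & 6\\
2026 & Li--Liu~\cite{LL} & 6 & 5\\
\bottomrule
\end{tabular}
\end{table}

The case $K=2$ is critical. Even square-root cancellation in the sum over powers
of $2$ gives only $N(\log N)^{1+K/2}$ for the minor arcs, against a main term of
order $N(\log N)^K$. We show that two powers suffice once a remainder of size
$(\log\log N)^{O(1)}$ is allowed.

Let $C$ be a sufficiently large absolute constant, and put
\[
 \cL=\log\log N,\quad H=\lfloor\cL^C\rfloor,\quad
 L_0=\lfloor\sqrt{\log_2N}\rfloor,\quad L=\lfloor\log_2N\rfloor-2L_0,
\]
\[
 \cH=\{2^a+j:\ L_0<a\le L_0+L,\ 1\le j\le H\}.
\]
For large $N$ this set has $LH$ elements, all at most $2^{1-L_0}N$.

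\begin{theorem}\label{thm:main}
Every sufficiently large integer $N$ has a representation
\[
 N=p_1+p_2+2^a+2^b+h,\qquad 0<h\le2(\log\log N)^C.
\]
In fact $\gg H$ of the integers in $[N-2H,N]$ are sums of two primes and $2$ powers of $2$.
\end{theorem}

\begin{theorem}\label{thm:variance}
Let $\Lambda$ be the von Mangoldt function restricted to $[1,N]$, and let $\one$ be the
indicator of $[1,N]$. For all sufficiently large $N$,
\begin{equation}\label{eq:variance}
 \sum_{n\in\mathbb Z}\Bigl(\frac1{LH}\sum_{h\in\cH}\Lambda(n-h)-\one(n)\Bigr)^2\le0.991N.
\end{equation}
In particular, for more than half of the integers $n\le N$, the interval $[n-H,n]$
contains an integer $p+2^a$.
\end{theorem}

We have not removed the remainder $h$. The assertion $K=2$ remains open, and
Theorem~\ref{thm:main} does not by itself give a new value of $K$.
The best earlier bound known to us for the gaps between the integers
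$p_1+p_2+2^a+2^b$ is $O((\log N)^2)$. It comes from the theorem of
K\'atai~\cite{Katai} and Montgomery--Vaughan~\cite{MV} on Goldbach numbers; see also
Pintz~\cite{Pintz}. The upper-bound sieve for prime pairs used in \cite{JT,LL} gives
\eqref{eq:variance} with $2.391$ in place of $0.991$. Theorem~\ref{thm:main} requires a
constant below $1$.

There are two main ingredients. The first is a sampling theorem: the square of an
average over $\cH$ has the same mean on almost primes as on all integers. It implies
that the frequencies at which the dyadic sum is small contribute almost nothing to
\eqref{eq:variance}, and that the other relevant frequencies carry total mass at most $5$.
The second consists of Type~I and Type~II estimates on the set where the dyadic sum is
large. They apply to sets of measure much larger than $N^{-1/2}$, which is the threshold
under GRH in \cite{HP,JT,LL}.

The reflection argument is the usual one in this problem, and the large-deviation
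bound is due to Li and Liu~\cite{LL}. The use of Cauchy's inequality in
Lemma~\ref{lem:box} comes from the transference arguments of Green--Tao~\cite{GT} and
Conlon--Fox--Zhao~\cite{CFZ}. The decomposition in Proposition~\ref{prop:types}
is that of Harman's sieve~\cite{Harman}. GRH enters only through Lemma~\ref{lem:GRH}.

For real functions on $\mathbb Z$ write $\widehat f(\alpha)=\sum_nf(n)e(n\alpha)$,
where $e(t)=\exp(2\pi it)$, and
\[
 \langle f,g\rangle=\frac1N\sum_nf(n)g(n),\qquad \|f\|_p^p=\frac1N\sum_n|f(n)|^p .
\]
With $\E$ denoting an average, put
\[
 Af(n)=\E_{h\in\cH}f(n-h),\qquad A^*f(n)=\E_{h\in\cH}f(n+h),\qquad T=A^*A,
\]
\[
 u=\Lambda-\one,\qquad Z(\alpha)=\E_{h\in\cH}e(h\alpha),\qquad
 z(\alpha)=\frac1L\sum_{L_0<a\le L_0+L}e(2^a\alpha).
\]
Then $\widehat{Af}=Z\widehat f$ and $|Z|\le|z|$. The three operators are contractions in
each norm $\|\cdot\|_p$. Test functions $f$ are always supported in $[-N,2N]$.
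An integer is \emph{$Y$-rough} if it has no prime factor $p\le Y$. The set of primes in
$(\sqrt N,N]$ is $\cP$, so that
\begin{equation}\label{eq:primes}
 \|\Lambda-(\log N)1_{\cP}\|_2=o(1).
\end{equation}
The letter $\err$ denotes a quantity $O(\cL^{c_1}H^{-c_2})$, where $c_1,c_2>0$ are absolute
and do not depend on $C$. Only finitely many pairs $(c_1,c_2)$ occur, and we choose
$C$ so that every $\err$ is $o(1)$.

Section 2 reduces both theorems to a second moment. Section 3 computes correlations
of sieve weights, and Section 4 proves the sampling theorem. Section 5 constructs
majorants for the large values of $z$, which are used on the minor arcs in Section 6.
Section 7 combines these estimates.

\section{Reduction to a second moment}

Sections 3--7 are devoted to the bound
\begin{equation}\label{eq:target}
 \|Au\|_2^2\le0.9901+o(1).
\end{equation}

\begin{lemma}\label{lem:reflection}
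The bound \eqref{eq:target} implies Theorems~\ref{thm:main} and \ref{thm:variance}.
\end{lemma}

\begin{proof}
We have $\|A\one-\one\|_2=o(1)$, which gives \eqref{eq:variance}. By the prime number
theorem $\langle A\Lambda,\one\rangle=1+o(1)$, so $\|A\Lambda\|_2^2\le1.991$ for large $N$.
Cauchy's inequality shows that $A\Lambda(n)>0$ for at least $0.502N$ integers $n\le N$.
Proper prime powers account for $o(N)$ of them.

Next write $A\Lambda=A\one+Au$. The cross terms below are $o(N)$ by the prime number
theorem, so
\[
 \sum_nA\Lambda(n)A\Lambda(N-n)\ge N\bigl(1-\|Au\|_2^2+o(1)\bigr)\ge0.009N .
\]
Proper prime powers again contribute $o(N)$. This gives the required representation,
with $h=j+j'$. For each $m\in[N/2,N]$, the upper-bound sieve and the convergence of
Romanov's series show that $m=p_1+p_2+2^a+2^b$ has $O(NL^2)$ solutions, counted with weight
$\log p_1\log p_2$; compare \cite[Lemma~3.1]{LL}. Each $m=N-h$ therefore contributes
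$O(N/H)$ to the last sum, and $\gg H$ values of $m$ must occur.
\end{proof}

\section{Singular-series averages and sieve weights}

For $t=(t_1,\ldots,t_k)\in\mathbb Z^k$ with $k\le4$, let $\omega_t(p)$ be the number of classes
modulo $p$ occupied by the $t_i$. For squarefree $q$ put
\[
 g_q(t)=\prod_{p\mid q}\left(\Bigl(1-\frac{\omega_t(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}-1\right).
\]
Call $t$ \emph{distinct} if $\Delta=\prod_{i<l}(t_i-t_l)\ne0$. We have $g_p\ll p^{-2}$ for
$p\nmid\Delta$, and $g_p\ll p^{-1}$ always. Hence $\sum_q|g_q(t)|\ll\cL^{O(1)}$ for distinct $t$
with entries $O(N)$. The next lemma is a variant of Gallagher's average~\cite{Gallagher}.

\begin{lemma}\label{lem:singular}
Let $\mathcal Q$ be a set of squarefree integers containing $1$. Let $s\in\mathbb Z^k$ have
entries $O(N)$, and let $J$ be an integer with $\sqrt H/2\le J\le H$. Then
\[
 \E_{j\in[1,J]^k}\,1_{s+j\text{ distinct}}\sum_{q\in\mathcal Q}g_q(s+j)=1+\err .
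\]
\end{lemma}

\begin{proof}
For $q>1$ the function $g_q$ has period $q$, mean zero and size $O(q^{-1+\varepsilon})$.
The vectors that are not distinct have proportion $O(1/J)$. So the terms $q\le J^{1/2}$
contribute $1+O(J^{-1/3})$.

Write a larger $q$ as $q_0\prod_{i<l}d_{il}$, with $(q_0,\Delta)=1$ and $d_{il}\mid t_i-t_l$.
One factor exceeds $D=J^{1/14}$, and summing over the others costs $\cL^{O(1)}$.
The sum over $q_0>D$ is $O(D^{-1/2})$. For $d_{il}>D$, vary only $j_i$.
Then $t_i-t_l$ runs over $J$ consecutive integers. Let $\Pi$ be the product of the
nonzero ones, so that $\log|\Pi|\ll(\log N)^2$. The average is
\[
 \ll\sum_{d>D,\ d\mid\Pi}\frac{\mu(d)^2O(1)^{\omega(d)}}d\Bigl(\frac1d+\frac1J\Bigr)
 \ll D^{-1/2}+\frac{\cL^{O(1)}}J. \qedhere
\]
\end{proof}

Put $y=N^{1/\cL^3}$ and $V=\prod_{p\le y}(1-1/p)\asymp\cL^3/L$.

\begin{lemma}\label{lem:Brun}
Fix $\kappa>0$. For each $p\le y$ let $\Omega_p$ be a set of at most $3\cL$ classes modulo $p$.
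In a progression with $y$-rough difference and at least $N^{2\kappa}$ terms, the
proportion of terms avoiding every $\Omega_p$ is
\[
 \prod_{p\le y}\Bigl(1-\frac{|\Omega_p|}p\Bigr)+O\bigl(\exp(-\kappa\cL^3)\bigr).
\]
\end{lemma}

\begin{proof}
Use the Bonferroni inequalities of orders $m-1$ and $m=\lfloor\kappa\cL^3\rfloor$.
All moduli are at most $N^\kappa$, so the remainders contribute $O(N^{-\kappa}(3\cL)^m)$.
The truncation error is at most $(\sum_p|\Omega_p|/p)^m/m!\le O(1/\cL)^m$.
\end{proof}

Let $\varpi$ be the indicator of the $y$-rough integers in $[1,N]$.
A \emph{weight of level $\theta$} is a function
\[
 \nu(n)=V^{-1}\varpi(n)\sum_{d\mid n}\lambda_d,\qquad
 \sum_d\frac{\lambda_d}d=1,\qquad \lambda_d\ll\cL^33^{\omega(d)},
\]
where $\lambda_d$ is supported on squarefree $y$-rough $d\le N^\theta$.
We also regard $\one$ as a weight of level $0$. Put $\mathfrak S(t)=\prod_{p\le y}(1+g_p(t))$.

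\begin{lemma}\label{lem:correlation}
Let $\nu_1,\ldots,\nu_k$, $k\le4$, be weights whose levels have a fixed sum less than $1$.
Let $t_1,\ldots,t_k\ll2^{-L_0}N$ take $k'$ different values. Then
\[
 \frac1N\sum_n\prod_i\nu_i(n+t_i)\ll\cL^{O(1)}L^{k-k'} .
\]
If $k'=k$, the left side equals $\mathfrak S(t')+\err$, where $t'$ lists the $t_i$ with $\nu_i\ne\one$.
Consequently a weight $\nu$ of level $\theta$ satisfies
\begin{align}
 \|\nu\|_2^2\ll\cL^{O(1)}L,\qquad \|A(\nu-\one)\|_2&=\err &&(\theta<1/2),\label{eq:nu2}\\
 \|A\nu\|_4&\ll1 &&(\theta<1/4).\label{eq:nu4}
\end{align}
\end{lemma}

\begin{proof}
The variable $n$ runs over an interval of length $N(1+O(2^{-L_0}))$. Factors $\one$ affect
only this interval, so we may omit them. Expand the divisor sums. When compatible, the
conditions $d_i\mid n+t_i$ define one class modulo $[d_1,\ldots,d_k]$. By
Lemma~\ref{lem:Brun}, the proportion of this class on which all $n+t_i$ are $y$-rough is
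$V^{k'}\mathfrak S(t'')+O(\exp(-\kappa\cL^3))$, where $t''$ lists the different $t_i$. Also
\[
 \sum_{d_1,\ldots,d_k}\frac{|\lambda^{(1)}_{d_1}\cdots\lambda^{(k)}_{d_k}|}{[d_1,\ldots,d_k]}
 \ll\cL^{12}\prod_{y<p\le N}\Bigl(1+\frac{255}p\Bigr)\ll\cL^{O(1)} .
\]
This proves the upper bound.

If $k'=k$, a prime dividing two compatible $d_i$ divides $\Delta$. Such terms contribute
$O(\cL^{O(1)}/y)$. With the same error we may then drop the condition that the $d_i$ be coprime in
$\sum\prod_i\lambda^{(i)}_{d_i}/d_i$, and this sum becomes $1$.

Finally, expand $N^{-1}\sum_n\prod_iA\nu_i(n)$ as an average over $\cH^k$. Tuples with $k'<k$
different entries have proportion $O((LH)^{k'-k})$ and contribute $\err$. The others
contribute $1+\err$ by Lemma~\ref{lem:singular}. This gives \eqref{eq:nu2} and \eqref{eq:nu4}.
\end{proof}

\section{Sampling at almost primes}

In Lemma~\ref{lem:box} and Proposition~\ref{prop:sampling}, $\nu$ is a nonnegative weight of
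fixed level less than $1/4$, and $\tilde\nu=\nu-\one$.

\subsection{Repeated averages}

\begin{lemma}\label{lem:box}
If $|f_1|,|f_2|\le1$, then $\langle\tilde\nu,T^2f_1\cdot T^2f_2\rangle=\err$.
\end{lemma}

\begin{proof}
The functions $T^2f_i$ change by at most $2/H$ between consecutive integers, and
$\|\tilde\nu\|_1\ll1$. At a cost $O(H^{-1/2})$ we may therefore replace $\tilde\nu$ by
$\bar\nu(n)=\E_{1\le j\le J}\tilde\nu(n+j)$, where $J=\lfloor\sqrt H\rfloor$.

Let $t,t'$ be independent random integers with characteristic function $|Z|^4$.
They are symmetric, and
\[
 \langle\bar\nu,T^2f_1\cdot T^2f_2\rangle
 =\frac1N\sum_n\E\,\bar\nu(n+t+t')f_1(n+t')f_2(n+t).
\]
By two applications of Cauchy's inequality, the fourth power of this is
\[
 \ll\E\,\frac1N\sum_n\prod_{i,l\in\{1,2\}}\tilde\nu(n+t_i+t'_l+j_{il}),
\]
where all variables are independent and the $j_{il}$ are uniform in $[1,J]$.

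Two of the four shifts coincide with probability
$\ll\int_0^1|Z|^8\le\int_0^1|z|^8\ll L^{-4}$, by the moment inequality for lacunary
series~\cite[Chapter~V]{Zygmund}. By Lemma~\ref{lem:correlation} this event contributes $\err$.
On its complement expand the product into sixteen terms. Each is $\pm1+\err$ by
Lemmas~\ref{lem:correlation} and \ref{lem:singular}, and the signs cancel.
\end{proof}

\subsection{A single average}

An average over $\cH$ typically meets only $\cL^{O(1)}H$ rough integers, which is too few
for the preceding argument. We use instead a sieve with fewer primes, whose values are
almost independent to high order.

\begin{lemma}\label{lem:weak}
For every $f$,
\[
 \langle\varpi,(A^*f)^2\rangle\ll\frac{\cL^6}L\bigl(\|A^*f\|_2^2+H^{-1/2}\|f\|_4^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the indicator of the integers divisible by no prime in $(\exp(\cL^3),y]$.
Then $\varpi\le\xi$, and $\xi$ has density $\delta\asymp\cL^6/L$. Put $\ell=2\lceil\cL\rceil$ and
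$I=[-2N,3N]$. For $k\le\ell$ different integers $t_i\ll N$, Lemma~\ref{lem:Brun} gives
\begin{equation}\label{eq:independent}
 \E_{n\in I}\prod_{i\le k}\xi(n-t_i)=\delta^k+O\bigl(\exp(-\cL^3/3)\bigr).
\end{equation}
Here we used that only $O(\ell^2\log N)$ primes divide a difference $t_i-t_l$, and that all
sifting primes exceed $\exp(\cL^3)$.

For $h,h'\in\cH$ put $X_t(h,h')=1_{h+h'=t}$. These symmetric matrices have norm at most $1$,
and $\sum_tX_t^2$ is $LH$ times the identity. Define
\[
 M_n=\sum_t(\xi(n-t)-\delta)X_t,\qquad M=\sum_t(\xi_t-\delta)X_t,
\]
where the $\xi_t$ are independent Bernoulli variables of mean $\delta$. The matrix Bernstein
inequality~\cite[Theorem~1.4]{Tropp} states in this case that
\[
 \mathbb P(\|M\|\ge x)\le2LH\exp\Bigl(-\frac{x^2/2}{\delta LH+x/3}\Bigr).
\]
Since $(LH)^{1/\ell}\ll1$, it follows that
$(\E\operatorname{tr}M^\ell)^{1/\ell}\ll\sqrt{\delta LH\ell}+\ell$.
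Expanding the trace and using \eqref{eq:independent},
\[
 \E_{n\in I}\operatorname{tr}M_n^\ell-\E\operatorname{tr}M^\ell
 \ll(2LH)^\ell\exp(-\cL^3/3)=o(1).
\]
As $\ell$ is even, we obtain $(\E_{n\in I}\|M_n\|^2)^{1/2}\ll\delta LH\cdot H^{-1/2}$. Finally,
\begin{align*}
 \langle\xi-\delta,(A^*f)^2\rangle
 &=\frac1{N(LH)^2}\sum_{n\in I}\sum_{h,h'}M_n(h,h')f(n-h)f(n-h')\\
 &\le\frac1{NLH}\sum_{n\in I}\|M_n\|\,A(f^2)(n)\ll\delta H^{-1/2}\|f\|_4^2 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:sampling}
If $\|f\|_4\ll1$, then $\langle\tilde\nu,(A^*f)^2\rangle=o(1)$.
\end{proposition}

\begin{proof}
Let $|G|\le1$ and $w=\tilde\nu G$. We claim that
\begin{equation}\label{eq:upgrade}
 \sup_{|f|\le1}|\langle w,T^2f\rangle|=\err\quad\Longrightarrow\quad
 \sup_{|f|\le1}|\langle w,A^*f\rangle|=\err .
\end{equation}
By \eqref{eq:nu4}, $\|T^2w\|_4\le\|Aw\|_4\ll1$. The hypothesis says that $\|T^2w\|_1=\err$,
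so $\|T^2w\|_2=\err$ by interpolation. Parseval's identity and H\"older's inequality give
$\|Tw\|_2\le\|Aw\|_2^{2/3}\|T^2w\|_2^{1/3}=\err$. Now \eqref{eq:nu2} and
Lemma~\ref{lem:weak}, with $f=Aw$, yield
\[
 \|Aw\|_2^2=\langle w,Tw\rangle\le\|\nu\|_2\langle\varpi,(Tw)^2\rangle^{1/2}+\|Tw\|_2
 \ll\cL^{O(1)}\bigl(\|Tw\|_2+H^{-1/4}\bigr)=\err .
\]
This proves \eqref{eq:upgrade}.

Start from Lemma~\ref{lem:box}, and apply \eqref{eq:upgrade} first with $G=T^2f_1$ and
then with $G=A^*f_2$. We get $\langle\tilde\nu,A^*f_1\cdot A^*f_2\rangle=\err$ for
$|f_1|,|f_2|\le1$. The proposition therefore holds for $f1_{|f|\le R}$, for every fixed $R$.
For the remaining part $f'=f1_{|f|>R}$,
\[
 \langle\nu+\one,(A^*f')^2\rangle\le\langle A(\nu+\one),f'^2\rangle
 \ll\|f'\|_{8/3}^2\ll R^{-1}.
\]
The same argument bounds the corresponding quantity for $f-f'$ by $O(1)$, so the cross term is
$O(R^{-1/2})$. Let $R\to\infty$.
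\end{proof}

\subsection{Two consequences}

\begin{proposition}\label{prop:Bessel}
We have $\|Au\|_4\ll1$. Moreover, suppose that $\|f\|_4\ll1$.
\begin{enumerate}
\item[(i)] $\langle u,A^*f\rangle^2\le5\|A^*f\|_2^2+o(1)$.
\item[(ii)] Let $v\ll1$ be supported on the $N^{1/12}$-rough integers in $[1,N]$, with
$\sum_nv(n)^2\le(B+o(1))N/\log N$. Then $w=v\log N$ satisfies $\|Aw\|_4\ll1$ and
\[
 \langle w,A^*f\rangle^2\le8B\|A^*f\|_2^2+o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\kappa>0$, which tends to $0$ at the end. Put $g=A^*f$.

(ii) Take the upper linear sieve of level $Y^3$ for the primes in $(y,Y)$, where
$Y=N^{1/12-\kappa}$; see \cite[Chapter~12]{FI}. Its coefficients satisfy $\lambda_1=1$,
$|\lambda_d|\le1$, $\sum_{d\mid n}\lambda_d\ge0$ and
\[
 \prod_{p<Y}\Bigl(1-\frac1p\Bigr)\le V\sum_d\frac{\lambda_d}d\le\frac{2+o(1)}{3\log Y}.
\]
Dividing by $\sum\lambda_d/d$ gives a nonnegative weight $\nu$ of level $1/4-3\kappa$, with
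$\nu\ge(1/8-2\kappa)\log N$ on the support of $v$. Thus $w\ll\nu$, and \eqref{eq:nu4} gives
$\|Aw\|_4\ll1$. It also gives $\|Au\|_4\ll1$, since $\Lambda1_\cP\ll\nu$ and
$\|\Lambda-\Lambda1_\cP\|_4=o(1)$. By Cauchy's inequality,
\[
 \langle w,g\rangle^2\le\frac{B+o(1)}{1/8-2\kappa}\langle\nu,g^2\rangle ,
\]
and Proposition~\ref{prop:sampling} applies.

(i) With $q$ running over $y$-rough integers and $c_q$ denoting Ramanujan's sum, put
\[
 \Xi_R(n)=\sum_{q\le R}\frac{\mu(q)c_q(n)}{\varphi(q)},\qquad
 \cG(R)=\sum_{q\le R}\frac{\mu(q)^2}{\varphi(q)} .
\]
Then $\Xi_R/\cG(R)$ is Selberg's divisor sum, with coefficients bounded by $1$. For $R\le R'$,
orthogonality shows that $\Xi_R\Xi_{R'}$ has mean value $\cG(R)$. For fixed $\theta>0$,
Lemma~\ref{lem:Brun} and partial summation give $\cG(N^\theta)\sim\theta V\log N$; the terms
$q\le N^\varepsilon$ contribute $O(\varepsilon V\log N)$ by Mertens' theorem.

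Take $R=N^{1/8-\kappa}$ and $R'=N^{3/8}$. Then
\[
 \nu=\frac{\varpi\,\Xi_R^2}{V\cG(R)},\qquad \nu'=\frac{\varpi\,\Xi_R\Xi_{R'}}{V\cG(R)},\qquad
 \nu''=\frac{\varpi\,\Xi_{R'}^2}{V\cG(R')}
\]
are weights of levels $1/4-2\kappa$, $1/2-\kappa$ and $3/4$. Put
\[
 v_0=(\log N)1_\cP-V^{-1}\varpi\,\Xi_{R'},\qquad w_0=\frac{\Xi_R}{\cG(R)}v_0=(\log N)1_\cP-\nu'.
\]
By \eqref{eq:primes} and \eqref{eq:nu2}, $\langle u-w_0,g\rangle=\langle A(u-w_0),f\rangle=o(1)$.
We have $\Xi_{R'}=\cG(R')$ on $\cP$, and $\langle\nu'',\one\rangle=1+o(1)$. Hence
$\|v_0\|_2^2\sim(1-\frac34+\frac38)\log N$, and
\[
 \langle w_0,g\rangle^2\le\|v_0\|_2^2\,\frac V{\cG(R)}\langle\nu,g^2\rangle
 =\frac{5/8+o(1)}{1/8-\kappa}\langle\nu,g^2\rangle .
\]
Apply Proposition~\ref{prop:sampling} again.
\end{proof}

\section{Large deviations of the dyadic sum}

For $0<x<1$ put $r=x^2/(1+x)$ and
\[
 I(x)=r+\frac{r^2}3,\qquad k(x)=xI'(x)=\frac{2+x}{1+x}\,r\Bigl(1+\frac{2r}3\Bigr),\qquad
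 s(x)=xe^{-I(x)/k(x)} .
\]
Li and Liu~\cite[Proposition~5.2]{LL} proved that $|z(\alpha)|\le x$ outside a set of measure
$O(e^{-\rho L})$, for every fixed
\[
 \rho<\tfrac{1+\lambda}2\log(1+\lambda)+\tfrac{1-\lambda}2\log(1-\lambda),\qquad\lambda=\sqrt{2r}.
\]
Their exponents start at $1$, which does not affect the distribution of $z$.
The right side exceeds $\lambda^2/2+\lambda^4/12$, so we may take $\rho=I(x)$.

\begin{lemma}\label{lem:moments}
Fix $0<x<1$. Uniformly for $1\le j\le k(x)L/2$,
\[
 \Bigl(\int_0^1|z(\alpha)|^{2j}\dd\alpha\Bigr)^{1/(2j)}\le s(x)+o(1).
\]
\end{lemma}

\begin{proof}
Write $k=k(x)$. Splitting the range of $|z|$ into short intervals gives
\[
 \int_0^1|z|^{kL}\dd\alpha\le\exp\Bigl(L\sup_{0<t<1}\bigl(k\log t-I(t)\bigr)+o(L)\Bigr).
\]
Since $tI'(t)$ is increasing, the supremum is attained at $t=x$. H\"older's inequality
handles the smaller exponents.
\end{proof}

An \emph{$s$-majorant} is a nonnegative trigonometric polynomial
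$\Phi(\alpha)=\sum_{|h|\le N}\phi_he(h\alpha)$ with $\Phi\ge1$ wherever $|z|^2\ge s$. Put
$\Phi^+=\sum_h|\phi_h|$. A triple $(s,\sigma,\gamma)$ is \emph{admissible} if, for some fixed $c>0$:
\begin{enumerate}
\item[(I)] there is an $s$-majorant with $\phi_0\ll N^{1-2\gamma-c}$ and $\Phi^+\ll N^{1-\gamma-c}$;
\item[(II)] for each $1\le M\le N^\sigma$ there is an $s$-majorant with $\phi_0\ll M^{-1-c}$ and
$\Phi^+\ll M^{1-c}$.
\end{enumerate}

\begin{table}[htbp]
\centering\small
\caption{Parameters for the majorants.}
\label{tab:majorants}
\begin{tabular}{cllll}
\toprule
$\sigma$ & $s$ & $x$ & $s(x)<$ & $\frac12k(x)\log_2(1/s)>$\\
\midrule
$1/12$ & 0.106 & 0.180 & 0.1053 & 0.0836\\
$1/5$  & 0.206 & 0.360 & 0.2059 & 0.2004\\
$2/9$  & 0.227 & 0.397 & 0.2263 & 0.2226\\
$1/4$  & 0.253 & 0.445 & 0.2527 & 0.2508\\
$2/7$  & 0.290 & 0.512 & 0.2894 & 0.2869\\
$1/3$  & 0.344 & 0.611 & 0.3436 & 0.3337\\
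\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:admissible}
The triple $(s,\sigma,(1+\sigma)/2)$ is admissible for each row of Table~\ref{tab:majorants}.
The triple $(s,1/12,(1+s)/2)$ is admissible for $0.106\le s\le0.206$.
\end{lemma}

\begin{proof}
For an integer $0\le j\ll L$, the polynomial $\Phi=(|z|^2/s)^j$ is an $s$-majorant with
$\Phi^+=s^{-j}$.

In each row $s(x)<s$ and $\sigma<\frac12k(x)\log_2(1/s)$. Given $M\le N^\sigma$, take the
largest $j$ with $s^{-j}\le M^{1-c}$. Then $j\le k(x)L/2$, and Lemma~\ref{lem:moments} gives
$\phi_0\le s^{(1+c')j}$, with $c'>0$ independent of $c$. This proves (II) for small $c$.
Since $\sigma\le1/3$, the case $M=N^\sigma$ gives (I), with a smaller $c$.

For the second family, (II) follows from the first row. For (I) take $x=\sqrt s$ and
$j=\lfloor k(x)L/2\rfloor$. Here $0.325<x<0.454$ and $0.079<r<0.142$, so $I(x)>0.7s$
and $k(x)<1.5s$. By Lemma~\ref{lem:moments},
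\[
 \phi_0\le N^{-I(x)/\log2+o(1)}\ll N^{-s-c},\qquad
 \Phi^+\le N^{0.75s\log_2(1/s)}\le N^{0.36}.
\]
This suffices, because $1-\gamma\ge0.397$.
\end{proof}

\section{Major and minor arc estimates}

Put $S=\widehat\Lambda$, $U=\widehat\one$ and $P=N^{1/2}(\log N)^{-4}$. Let $\mathfrak M$ be the union
of the disjoint arcs $|\alpha-a/q|\le P/(qN)$ in $\mathbb R/\mathbb Z$, with $q\le P$ and $(a,q)=1$.
Let $\mathfrak m$ be its complement. For real $t$, $\|t\|$ is the distance to the nearest integer.

\begin{lemma}\label{lem:GRH}
For $q\le N$ and $1/N\le\xi\le1/2$,
\[
 \sum_{\substack{a\bmod q\\(a,q)=1}}\int_{-\xi}^{\xi}
 \Bigl|S\Bigl(\frac aq+\beta\Bigr)-\frac{\mu(q)}{\varphi(q)}U(\beta)\Bigr|^2\dd\beta\ll q\xi N(\log N)^6 .
\]
\end{lemma}

\begin{proof}
This is a classical consequence of GRH; compare \cite{KPP}. For $\chi$ modulo $q$ put
$\Lambda_\chi=\Lambda\chi-1_{\chi=\chi_0}\one$. Under GRH, Selberg's mean-square estimate gives
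\[
 \int_{\mathbb R}\Bigl|\sum_{x<n\le x+h}\Lambda_\chi(n)\Bigr|^2\dd x\ll hN(\log N)^6\qquad(1\le h\le N).
\]
Gallagher's lemma, with $h=1/(2\xi)$, then gives
$\int_{-\xi}^\xi|\widehat{\Lambda_\chi}|^2\ll\xi N(\log N)^6$. Expand $e(an/q)$ in characters,
and use orthogonality and the bound $\sqrt q$ for Gauss sums. The terms with $(n,q)>1$
change $S$ by $O((\log N)^2)$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Put $K_d(\alpha)=\min(N/d,\|d\alpha\|^{-1})$. Then
\begin{align}
 \int_{\mathfrak M}|\widehat uZ|^2\dd\alpha&=o(N),\label{eq:major}\\
 \int_{\mathfrak m}|S|^2K_d\dd\alpha&\ll N^{1+\varepsilon}\qquad(1\le d\le N).\label{eq:minor}
\end{align}
\end{lemma}

\begin{proof}
On $\mathfrak M$ the errors in Lemma~\ref{lem:GRH} total $O(P^2(\log N)^6)=o(N)$. Also
$\int_{\|\alpha\|\ge P/N}|U|^2\ll N/P$. For \eqref{eq:major} it is therefore enough to bound
\[
 \sum_{2\le q\le P}\frac{\mu(q)^2}{\varphi(q)^2}\sum_{(a,q)=1}\int_0^1
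 \Bigl|U(\beta)Z\Bigl(\frac aq+\beta\Bigr)\Bigr|^2\dd\beta
 =\E_{h,h'\in\cH}(N-|h-h'|)\sum_{2\le q\le P}\frac{\mu(q)^2c_q(h-h')}{\varphi(q)^2}.
\]
The terms $h=h'$ give $O(N/H)$. For squarefree $q$ the last summand is $g_q(h,h')$, so the
other terms give $N\err$ by Lemma~\ref{lem:singular}.

If $d\le P$, then $\|d\alpha\|>P/N$ on $\mathfrak m$. By a dyadic decomposition,
\eqref{eq:minor} therefore follows from
\[
 \int_{\alpha\in\mathfrak m,\ \|d\alpha\|\le\delta}|S|^2\dd\alpha\ll\delta N^{1+\varepsilon}
 \qquad\bigl(\max(d,P)/N\le\delta\le1\bigr).
\]
The range is covered by the intervals $|\alpha-a/q|\le\min(\delta/d,1/2)$, with $q\mid d$ and $(a,q)=1$.
For each $q$ the error in Lemma~\ref{lem:GRH} is $O(\delta N(\log N)^6)$. The main term
contributes at most $N/\varphi(q)$. If $q\le P$, it contributes $O(qN/(P\varphi(q)))$, because
$|\beta|>P/(qN)$. In both cases this is $\ll N^{1+\varepsilon}/P\ll\delta N^{1+2\varepsilon}$.
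\end{proof}

\begin{proposition}\label{prop:types}
Let $(s,\sigma,\gamma)$ be admissible. For real coefficients $\lambda_d\ll1$, put
\begin{equation}\label{eq:Gamma}
 \Gamma(n)=\sum_{d\mid n,\ d\le N^\gamma}\lambda_d
\end{equation}
if $n\in[1,N]$ is $N^\sigma$-rough, and $\Gamma(n)=0$ otherwise.
Let $\mathcal E=\{\alpha\in\mathfrak m:|z(\alpha)|^2\ge s\}$. Then, for some fixed $c>0$,
\[
 \int_{\mathcal E}|\widehat\Gamma S|\dd\alpha\ll N^{1-c}.
\]
\end{proposition}

\begin{proof}
Put $Y=|S|1_{\mathfrak m}$. For any $s$-majorant, $|S|1_{\mathcal E}\le\Phi^{1/2}Y$.
Let $\eta>0$ be small and fixed.

\emph{Type I sums.} Put $D=N^{\gamma+\eta}$. The Fourier coefficients of $K_d$ are
$O(\log N)$ and are supported on the multiples of $d$. The divisor bound gives
$\sum_{d\le D}\int_0^1\Phi K_d\ll N^\varepsilon(D\phi_0+\Phi^+)$. By Cauchy's inequality and
\eqref{eq:minor},
\begin{equation}\label{eq:typeI}
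 \int_{\mathcal E}|S|\sum_{d\le D}K_d\dd\alpha\ll N^\varepsilon(DN)^{1/2}(D\phi_0+\Phi^+)^{1/2}.
\end{equation}
By (I) this saves a power of $N$ when $\eta$ is small.

\emph{Type II sums.} Let $N^\eta\le M\le N^\sigma$ and $W(\beta)=\sum_{n\le N/M}b_ne(n\beta)$,
where $b_n\ll N^\varepsilon$. Below, $m$ and $m'$ run over $(M,2M]$. For periodic $F$ put
$F_m(\beta)=m^{-1}\sum_{j\bmod m}F((\beta+j)/m)$. By Cauchy's inequality,
\begin{align*}
 \sum_m\int_{\mathcal E}|S(\alpha)W(m\alpha)|\dd\alpha
 &\le\int_0^1|W|\sum_m(\Phi^{1/2}Y)_m\dd\beta\\
 &\le\Bigl(\int_0^1|W|^2\dd\beta\Bigr)^{1/2}
 \Bigl(\int_0^1\sum_m\Phi_m\sum_{m'}(Y^2)_{m'}\dd\beta\Bigr)^{1/2}.
\end{align*}
Since $\Phi_m(\beta)=\sum_d\phi_{md}e(d\beta)$, the last integral equals
\[
 \sum_m\sum_{|d|\le N/M}\phi_{md}\int_0^1Y(\alpha)^2\sum_{m'}e(dm'\alpha)\dd\alpha .
\]
The terms $d=0$ give $O(M^2\phi_0N\log N)$. For $d\ne0$ the inner sum is $O(K_{|d|})$.
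By \eqref{eq:minor} and the divisor bound, these terms give $O(\Phi^+N^{1+\varepsilon})$. Hence
\begin{equation}\label{eq:typeII}
 \sum_m\int_{\mathcal E}|S(\alpha)W(m\alpha)|\dd\alpha
 \ll N^{1+\varepsilon}\Bigl(M\phi_0+\frac{\Phi^+}M\Bigr)^{1/2}.
\end{equation}
By (II) this saves a power of $N$.

\emph{The decomposition.} For $n\le N$ we have $\Gamma(n)=\sum_{n=dkl}\lambda_d\mu(k)$, where
$d\le N^\gamma$ is $N^\sigma$-rough and $k\mid\prod_{p\le N^\sigma}p$. The terms with $k\le N^\eta$
contribute $O(\sum_{d\le D}K_d)$ to $\widehat\Gamma$, so \eqref{eq:typeI} applies.

If $k>N^\eta$, multiply its prime factors in decreasing order until the product $m$ first
exceeds $N^\eta$. Then $m\le\max(N^\sigma,N^{2\eta})=N^\sigma$. Write $k=mk'$. Two conditions link
$m$ to $k',d,l$: the primes of $k'$ are smaller than those of $m$, and $mk'dl\le N$.
Split $m$ into dyadic ranges and remove both conditions by Perron's formula, truncated
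at height $N^3$. This costs a factor $O((\log N)^3)$ and an error $O(1)$ in $\widehat\Gamma$.
The resulting sums are covered by \eqref{eq:typeII}.
\end{proof}

\section{Completion of the proof}

Let $\Theta$ be the image of the measure $N^{-1}|\widehat u(\alpha)|^2\dd\alpha$ under
$\alpha\mapsto|Z(\alpha)|^2$. With $s_1=0.106$,
\begin{equation}\label{eq:layers}
 \|Au\|_2^2=\int t\dd\Theta(t)=\int\min(t,s_1)\dd\Theta(t)+\int_{s_1}^1\Theta([s,1])\dd s .
\end{equation}
This is $O(1)$ by Proposition~\ref{prop:Bessel}. If $Q$ is a fixed real polynomial with
$Q(0)=0$, then $Q(T)u=A^*f$ with $\|f\|_4\ll_Q\|Au\|_4\ll1$. Moreover,
\[
 \langle u,Q(T)u\rangle=\int Q\dd\Theta,\qquad \|Q(T)u\|_2^2=\int Q^2\dd\Theta .
\]

\begin{lemma}\label{lem:low}
We have $\int\min(t,s_1)\dd\Theta(t)\le5s_1+o(1)$.
\end{lemma}

\begin{proof}
Take $Q(t)=1-(1-t)^j$. Since $Q^2\le Q$ on $[0,1]$, Proposition~\ref{prop:Bessel}(i) gives
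$\int Q\dd\Theta\le5+o(1)$. As $Q$ is increasing and concave, $\min(t,s_1)\le s_1Q(t)/Q(s_1)$.
Let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $(s,\sigma,\gamma)$ be admissible with $\sigma\ge1/12$. Suppose that a function $\Gamma$ of the
form \eqref{eq:Gamma} satisfies
\begin{equation}\label{eq:budget}
 \sum_n\bigl(1_\cP(n)-\Gamma(n)\bigr)^2\le(B+o(1))\frac N{\log N}.
\end{equation}
Then $\Theta([s',1])\le8B+o(1)$ for every fixed $s'>s$.
\end{lemma}

\begin{proof}
Put $w=(1_\cP-\Gamma)\log N$. The function $\Gamma$ is bounded, so
Proposition~\ref{prop:Bessel}(ii) applies to $w$. We first show that
\begin{equation}\label{eq:replace}
 \int_{|Z|^2\ge s}|\widehat u-\widehat w|\,|\widehat u|\dd\alpha=o(N).
\end{equation}
On $\mathfrak M$ use Cauchy's inequality, \eqref{eq:major} and $\|A(u-w)\|_2\ll1$.
On $\mathfrak m$ write
\[
 u-w=\Gamma\log N-\one+(\Lambda-1_\cP\log N),\qquad \widehat u=S-U.
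\]
The bracket contributes $o(N)$, by \eqref{eq:primes} and $\|Au\|_2\ll1$. The terms
containing $U$ contribute $o(N)$, since $\int_{\mathfrak m}|U|^2\ll N/P$. The remaining
term is covered by Proposition~\ref{prop:types}, since $|Z|\le|z|$.

Let $\psi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,s]$ and to $1$ on $[s',1]$.
Put $m=\int\psi\dd\Theta\ll1$. Given $\eta>0$, choose a polynomial $Q$ with
$|Q(t)-\psi(t)|\le\eta t$ on $[0,1]$, and put $g=Q(T)u$. By \eqref{eq:replace},
\[
 \langle u,g\rangle=m+O(\eta),\qquad \|g\|_2^2\le m+O(\eta),\qquad
 \langle u-w,g\rangle=O(\eta)+o(1).
\]
The implied constants do not depend on $Q$. Proposition~\ref{prop:Bessel}(ii) now gives
$m^2\le8Bm+O(\eta)+o(1)$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:choices}
For any $\sigma\in[1/12,1/3]$ and $\gamma\in[1/2,1)$, there is a choice of $\Gamma$ satisfying
\eqref{eq:budget} with $B=1-\gamma$. If $1/5\le\sigma\le1/3$ and $\gamma=(1+\sigma)/2$, then for any
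fixed real $c,\beta$ there is also a choice with
\begin{equation}\label{eq:B}
 B=(1-c)^2+e_2\beta^2+e_3(2c-3\beta)^2+e_4(6c-8\beta)^2,
\end{equation}
where
\[
 e_2=\log\frac{(1-\sigma)^2}{\sigma(1+\sigma)},\qquad
 e_3=\frac{(1-3\sigma)^2}{12\sigma(1-\sigma)^2},\qquad
 e_4=\frac{\max(1-4\sigma,0)^3}{144\sigma^3(1-3\sigma)},
\]
and $e_4=0$ for $\sigma\ge1/4$.
\end{lemma}

\begin{proof}
Graham~\cite{Graham} proved that, for $1\le D\le N$,
\[
 \sum_{n\le N}\Bigl(\sum_{d\mid n,\ d\le D}\mu(d)\log\frac Dd\Bigr)^2=N\log D+O(N).
\]
Take $D=N^\gamma$ and $\lambda_d=\mu(d)\log(D/d)/\log N$. Dropping the roughness condition can only
increase the sum in \eqref{eq:budget}. Expanding the square gives $B=1-2\gamma+\gamma$.

For the second choice put $\rho=1-\gamma$. Call a prime \emph{small} if $p<N^\rho$, and
\emph{medium} if $N^\rho\le p\le N^\gamma$. Take
\[
 \lambda_1=c,\qquad \lambda_p=\beta-c\ \ (p\text{ small}),\qquad
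 \lambda_p=-\frac c2\ \ (p\text{ medium}),\qquad \lambda_{pp'}=\frac{3c}2-2\beta,
\]
and $\lambda_d=0$ otherwise. With $o(N/\log N)$ exceptions, an $N^\sigma$-rough $n\le N$ is
squarefree and is classified by its exponents $u_i=\log p_i/\log n$. These exceed $\sigma$
and have sum $1$, so there are at most four of them.

With three factors, at most one is not small, because $2\rho+\sigma=1$. Such a factor is medium,
because $1-2\sigma\le\gamma$. A pair has product at most $N^\gamma$ exactly when the third factor
is medium. With four factors, all are small and all six pairs have product at most $N^\gamma$.
The values of $\Gamma$ are therefore as follows.
\[
\begin{array}{ll}
 \text{one prime} & c\\
 \text{two primes, one small} & \beta\\
 \text{two medium primes} & 0\\
 \text{three primes, one medium} & 0\\
 \text{three small primes} & 3\beta-2c\\
 \text{four primes} & 6c-8\beta
\end{array}
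\]

By the prime number theorem, a symmetric region of $k$ exponents accounts for
\[
 \Bigl(\frac1{k!}\int\frac{\mathrm du_1\cdots\mathrm du_{k-1}}{u_1\cdots u_k}+o(1)\Bigr)\frac N{\log N}
\]
integers. The second case has coefficient $\int_\sigma^\rho\mathrm dt/(t(1-t))=e_2$.
The fifth region is a triangle of area $(3\rho-1)^2/2$, whose vertices are the permutations of
$(\rho,\rho,\sigma)$. For $\sigma<1/4$ the sixth is a simplex of volume $(1-4\sigma)^3/6$, whose vertices
are the permutations of $(\sigma,\sigma,\sigma,1-3\sigma)$. The integrand is convex, so it is largest
at the vertices. The last two coefficients are therefore at most $e_3$ and $e_4$.
\end{proof}

\begin{table}[htbp]
\centering\small
\caption{Values of \eqref{eq:B}.}
\label{tab:B}
\begin{tabular}{clcccllr}
\toprule
$\sigma$ & $s$ & $e_2$ & $e_3$ & $e_4$ & $c$ & $\beta$ & $8B\le$\\
\midrule
$1/5$ & 0.206 & $\log(8/3)$   & $5/48$   & $5/288$ & 0.72 & 0.37 & 2.05\\
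$2/9$ & 0.227 & $\log(49/22)$ & $27/392$ & $1/384$ & 0.82 & 0.30 & 1.27\\
$1/4$ & 0.253 & $\log(9/5)$   & $1/27$   & $0$     & 0.90 & 0.20 & 0.70\\
$2/7$ & 0.290 & $\log(25/18)$ & $7/600$  & $0$     & 1    & 0    & 0.38\\
$1/3$ & 0.344 & $0$           & $0$      & $0$     & 1    & 0    & 0\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:variance}]
We combine Lemmas~\ref{lem:admissible}, \ref{lem:high} and \ref{lem:choices}. The triples
$(s,1/12,(1+s)/2)$ and the first choice of $\Gamma$ give
\[
 \limsup_{N\to\infty}\Theta([s,1])\le4(1-s)\qquad(0.106<s\le0.206).
\]
When $s$ exceeds an entry in the second column of Table~\ref{tab:B}, the second choice bounds
this upper limit by the last entry of that row. Since $\Theta([s_1,1])\ll1$, we may integrate
these bounds. By \eqref{eq:layers} and Lemma~\ref{lem:low},
\begin{align*}
 \limsup_{N\to\infty}\|Au\|_2^2
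 &\le5\cdot0.106+\int_{0.106}^{0.206}4(1-s)\dd s\\
 &\qquad+2.05\cdot0.021+1.27\cdot0.026+0.70\cdot0.037+0.38\cdot0.054\\
 &=0.53+0.3376+0.12249=0.99009 .
\end{align*}
This proves \eqref{eq:target}, and Lemma~\ref{lem:reflection} gives both theorems.
\end{proof}

\end{document}
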